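\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newcommand{\qed}{\hfill\rule{7pt}{7pt}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bG}{{\mathbf G}_m}
\newcommand{\pro}{{\rm pr}}
\newcommand{\rk}{{\rm rank}\,}

\begin{document}

\title{Degenerate points of wild ramification\\
and the characteristic class of an $\ell$-adic sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
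\maketitle

\begin{abstract}
By a theorem of T.~Saito, the characteristic class of a wildly ramified
$\ell$-adic sheaf is a Chern class if its refined Swan characters vanish
nowhere on the boundary. We allow them to vanish at finitely many points,
in any rank and dimension. We show that each such point contributes a
strictly positive local term, computed by vanishing cycles. In this range,
Saito's hypothesis is therefore necessary as well as sufficient for his
formula for the Euler number. Both the sign and the necessity fail if the
characters vanish along a curve.
\end{abstract}

Let $X$ be a smooth variety of dimension $d$ over a perfect field of
characteristic $p>0$, and let $j:U\to X$ be the complement of a divisor $D$
with simple normal crossings. Let $\cF$ be a smooth $\ell$-adic sheaf on $U$
whose logarithmic slopes at the generic points of $D$ are bounded by a
rational divisor $R$. Saito \cite[Theorems 3.1.3 and 3.2.3]{S1} expresses the
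characteristic class $C(j_!\cF)$ by the top Chern class of
$\Omega^1_X(\log D)(R)$ under two conditions. Condition (R) says that the
ramification is bounded by $R+$ at every point of $D$. Condition (C) says
that the closure of the refined Swan characters is finite over the base and
does not meet the $0$-section. We call a point of $D$ degenerate if the
closure meets the $0$-section above it.

We prove in Theorem \ref{main} that, under the sole assumption that the set
$Z$ of degenerate points is finite, we have
\[
(-1)^dC(j_!\cF)=\rk\cF\cdot c_d(\Omega^1_X(\log D)(R))
-\sum_{x\in Z}\mu_x[x]
\qquad\text{with }\mu_x>0.
\]
The rational number $\mu_x$ depends only on $R$ and on $\cF$ near $x$. For
$Z=\emptyset$ this is Saito's theorem, with (R) removed. For proper $X$ it
gives an inequality for the Euler number, with equality exactly when (R) and
(C) hold. On a surface it applies to every sheaf having a single slope along
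each component of $D$. Example \ref{sharp} shows that finiteness cannot be
weakened to $\dim Z\le1$. For arbitrary $Z$ and very ample $R$, we show in
Corollary \ref{betti} that the Chern number still bounds the middle Betti
number.

Correction terms at bad points of the boundary appear in the formulas of
Laumon \cite{La1}, for sheaves without fierce ramification on a surface, and
of Kato \cite{Ka}, for sheaves of rank one on a surface. They also appear in
the work of Garc\'{\i}a L\'opez \cite{GL} on polynomials with isolated
singularities at infinity. The characteristic cycle of \cite{S3} computes the
Euler number of any constructible sheaf on a smooth projective variety, and
its characteristic class by \cite{YZ}. These results do not compare it with
the Chern class above at a degenerate point. Abbes and Saito
\cite[1.11--1.13]{AS2} extend (R) and (C) to sheaves with several slopes
along one component. For $d\ge2$ such sheaves have infinite $Z$, and we do
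not treat the analogous correction terms for their formula.

The proof has three steps. First we localize the difference of the two
classes on $Z$, by a relative form of the argument of \cite{S1}. Classes
localized in a similar way occur in \cite{AS1} and \cite{YZ}. Next we twist
$\cF$ by a family of sheaves of Kloosterman type. The degenerate point
disappears in finitely many such steps, and $\mu_x$ drops each time by the
dimension of a space of vanishing cycles. Localization by a varying twist
goes back to Laumon \cite{La2} and is used systematically by Abe \cite{Ab}.
Finally we show by Fourier inversion on a polydisc that $\mu_x=0$ is
impossible.

\tableofcontents

\section*{Notation}

The field $k$ is perfect of characteristic $p>0$, and $\ell\ne p$ is a prime.
We write $E$ for a finite extension of ${\mathbb Q}_\ell$, enlarged when
necessary, $O$ for its ring of integers, ${\mathfrak m}$ for the maximal
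ideal, and $\Lambda$ for a quotient $O/{\mathfrak m}^a$. Smooth sheaves of
$\Lambda$- or $O$-modules have free stalks. A bar denotes reduction modulo
${\mathfrak m}$. For a function $g$, the Artin--Schreier sheaf defined by $g$
and a fixed non-trivial character of ${\mathbb F}_p$ is $\cL(g)$.

The scheme $X$ is connected, separated and smooth of dimension $d\ge1$ over
$k$. The components of $D$ are the $D_i$, and $R=\sum r_iD_i$ has rational
coefficients $r_i\ge0$. We put $D^+={\rm Supp}\,R$ and $X^+=X\setminus D^+$.
A sheaf has \emph{slopes $\le R$} if, for every $i$, the group
$G_{\log}^{r_i+}$ of the local field at the generic point of $D_i$ acts
trivially on it.

We fix a finite surjection $h:Y\to X$, of degree $N$, such that $Y$ is normal
and $h^*R$ is a Cartier divisor. When $X$ is localized or $k$ is extended, we
replace $Y$ by its base change. We put $Y_U=h^{-1}(U)$ and
\[
\cE=h^*\Omega^1_X(\log D)\otimes\cO(h^*R),\qquad
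c_d(\Omega^1_X(\log D)(R))=\sum_{i=0}^dc_{d-i}(\Omega^1_X(\log D))R^i.
\]
Suppose $D$ is defined by $t_1\cdots t_m$ and $nR$ is integral. We call
\[
X'=X[s_i,u_i^{\pm1}]/(u_is_i^n-t_i;\ 1\le i\le m)
\]
a \emph{standard cover} of $X$. It is log smooth and faithfully flat over $X$
and finite over $X\times\bG^m$, and the pull-back $R'$ of $R$ is integral.
References to \cite{S1} use the numbering of the arXiv version of May 2007.

\section{Degenerate points}

In \S1.1 we remove condition (R). In \S1.2 we describe degenerate points by
restricting the sheaf to polydiscs. In \S1.3 we show that a family of sheaves
is locally acyclic away from them.

\subsection{Boundedness}

Let $(X\times X)^{(R)}$ be the dilatation of the log product defined in
\cite[\S2.3]{S1}. The following is proved in \cite[1.5]{AS2} under the
assumption that all inertia groups have a normal $p$-Sylow subgroup.

\begin{pr}\label{pure}
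If a smooth $\Lambda$-sheaf $\cF$ on $U$ has slopes $\le R$, then its log
ramification is bounded by $R+$. More precisely, over an \'etale neighborhood
of the diagonal in $(X\times X)^{(R)}$, the identity of $\cF$ extends to an
isomorphism $\pro_2^*\cF\to\pro_1^*\cF$.
\end{pr}
{\it Proof.}
Let $G$ be the monodromy group of $\cF$ and let $V\to U$ be the corresponding
torsor. Let $Q$ be the normalization of $P=(X\times X)^{(R)}$ in
$(V\times V)/G$, and let $\varepsilon:X\to Q$ be induced by the diagonal of
$V$. By \cite[1.4, 1.7]{AS2}, it suffices to show that $Q\to P$ is \'etale
along $\varepsilon(X)$. Moreover this may be checked on a standard cover, and
it holds at the generic points of $D$. So we assume that $R$ is integral. Then
$P$ is smooth over $X$, and $Q\to P$ is \'etale along $\varepsilon(X_0)$ for
an open subset $X_0$ whose complement has codimension $\ge2$.

Let $P_n$ be the $n$-th infinitesimal neighborhood of the diagonal in $P$. It
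is finite and flat over $X$. Over $X_0$, the map $\varepsilon$ extends
uniquely to a $P$-morphism $P_n\to Q$. Since $X$ is normal and $Q$ is affine
over $P$, this morphism extends over $X$. Hence, for every $x\in X$, the
finite homomorphism $\widehat\cO_{P,x}\to\widehat\cO_{Q,\varepsilon(x)}$ has a
retraction. The two rings are domains of the same dimension, because $P$ and
$Q$ are normal and excellent. Thus the retraction is an isomorphism, and
$Q\to P$ is \'etale at $\varepsilon(x)$.
\qed

\subsection{Restriction to polydiscs}

Let $\cF$ be a smooth $\Lambda$-sheaf with slopes $\le R$. We put
$\cH={\cal H}om(\pro_2^*\cF,\pro_1^*\cF)$, and write $j^{(R)}$ for the open
immersion of $U\times U$ in $(X\times X)^{(R)}$.

If $R$ is integral, the fiber of $(X\times X)^{(R)}$ at a geometric point of
$D^+$ is a vector space. The restriction of $j^{(R)}_*\cH$ to it is a direct
sum of Artin--Schreier sheaves of linear forms, tensored with constant sheaves
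\cite[Proposition 2.3.7]{S1}. These forms make up the dual support, which is
closed and finite over $D^+$ \cite[1.9]{AS2}.

For general $R$, the dual support is obtained by descent from a standard cover
\cite[Proposition 2.3.8, Definition 2.3.9]{S1}. Let $S_\cF$ be its inverse
image in the total space of $\cE$. It is closed and finite over $h^{-1}(D^+)$.
By \cite[Corollary 2.3.10, Lemma 2.3.11]{S1}, the dual support is the closure
of the refined Swan characters.

\begin{df}
The \emph{degenerate locus} $Z(\cF)\subset D^+$ is the image of the
intersection of $S_\cF$ with the $0$-section.
\end{df}

The set $Z(\cF)$ is closed. By Proposition \ref{pure}, conditions (R) and (C)
together are equivalent to $Z(\cF)=\emptyset$. If $d\ge2$ and $Z(\cF)$ is
finite, then $r_i$ is the only slope of $\cF$ along $D_i$, by
\cite[Corollary 2.3.12]{S1}. The converse holds for $d=2$.

Let $C$ be a complete algebraically closed extension of $k$ with a non-trivial
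real valuation $v$, trivial on $k$. Let $\xi\in Y(\cO_C)$ have its generic
point over $U$ and its center over a point $x\in D^+$. Choose \'etale
coordinates $t_1,\ldots,t_d$ at $x$ such that $t_1,\ldots,t_m$ define the
components of $D$ through $x$. For $r>0$, let $B(\xi,r)\subset U_C^{\rm an}$
be the closed polydisc defined in the residue class of $\xi$ by
\[
v(t_i/t_i(\xi)-1)\ge r\quad(i\le m),\qquad
v(t_i-t_i(\xi))\ge r\quad(i>m).
\]
Let $v_\xi(R)$ be the valuation at $\xi$ of an equation of $h^*R$, and put
$B(\xi)=B(\xi,v_\xi(R))$. The reduction of $B(\xi)$ is the geometric fiber of
$\cE^\vee$ at the center of $\xi$. A linear form on this fiber thus defines an
Artin--Schreier sheaf on $B(\xi)$.

\begin{lm}\label{box}
The restriction of $\cF$ to $B(\xi)$ is a direct sum of Artin--Schreier
sheaves of linear forms in $S_\cF$, tensored with constant sheaves. The form
$0$ occurs if and only if $x\in Z(\cF)$.
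\end{lm}
{\it Proof.}
Lift the image of $\xi$ to a point $\xi'$ of a standard cover. The map
$B(\xi')\to B(\xi)$ is a projection of polydiscs and its reduction is a linear
surjection. So we may assume that $R$ is integral. Then $B(\xi)$ is the tube
of the special fiber $A$ of $(X\times X)^{(R)}\times_X\cO_C$.

Let $\cH_A$ be the pull-back to $B(\xi)$ of $j_*^{(R)}\cH|_A$. There is a
specialization map $\cH_A\to\cF|_{B(\xi)}\otimes\cF_\xi^\vee$ of locally
constant sheaves. At the center it is injective and its image contains the
identity \cite[1.7]{AS2}. Hence it is injective everywhere, and the induced
map $\cH_A\otimes\cF_\xi\to\cF|_{B(\xi)}$ is surjective. The monodromy group
of $\cH_A$ is an elementary abelian $p$-group. It follows that $\cH_A$ and
$\cF|_{B(\xi)}$ decompose according to the same set of characters.
\qed

\medskip
In particular, the monodromy group on $B(\xi)$ is a $p$-group and does not
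change under reduction modulo ${\mathfrak m}$. So for a smooth $O$-sheaf or
$E$-sheaf we may define $S_\cF$ and $Z(\cF)$ using any reduction of a lattice.
The forms occurring in a tensor product are the sums of those occurring in the
factors.

\subsection{Families}

Let $S$ be smooth over $k$. A \emph{family} over $S$ is a smooth
$\Lambda$-sheaf $\cG$ on $U\times S$ with slopes $\le R\times S$. We project
its dual support to the differentials relative to $S$, and let
$Z(\cG)\subset D^+\times S$ be the closed set over which this projection meets
the $0$-section.

The geometric fibers of $\cG$ have slopes $\le R$ by \cite[Lemma 2.3.4]{S1}.
Apply Lemma \ref{box} to $X\times S$ and fix the coordinates of $S$. This
shows that their degenerate loci are the fibers of $Z(\cG)$.

Take a complete discrete valuation ring over $k$ with algebraically closed
residue field. We call the spectrum $T$ of its integral closure in an
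algebraic closure of its fraction field a \emph{geometric trait}. We write $0$
and $\eta$ for the points of $T$, and $\Psi$ for the nearby cycle functor. The
next argument is adapted from the proof of local acyclicity in \cite{S2}.

\begin{lm}\label{acyclic}
Let $\cG$ be a family over $S$ and let $T\to S$ be a geometric trait. Then
$j_!\cG_0\to\Psi(j_!\cG_\eta)$ is an isomorphism outside $Z(\cG_0)$.
\end{lm}
{\it Proof.}
On $X^+\times S$ the sheaf is tamely ramified along a relative divisor with
normal crossings \cite[Corollary 2.3.3]{S1}, and the assertion follows from
Abhyankar's lemma. Let $z$ be a closed point of the special fiber lying in
$D^+$ but not in $Z(\cG_0)$. We show that $\Psi(j_!\cG_\eta)_z=0$.

Over $U\times\bG^m$, a standard cover is the composite of a radicial map and a
Galois covering. By smooth base change and the Hochschild--Serre spectral
sequence, we may therefore pass to this cover and assume that $R$ is integral.
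Then both projections $(X\times X)^{(R)}\times T\to X\times T$ are smooth.

Let $\cH'$ be the pull-back to $(X\times X)^{(R)}\times T$ of the sheaf
$j_*^{(R)}\cH$ attached to $\cG$ on $X\times S$. We apply $\Psi$ to the pairing
$\cH'\otimes\pro_2^*j_!\cG\to\pro_1^*j_!\cG$ and restrict to the vector space
$A$ above $z$. Both projections are constant on $A$. By smooth base change we
obtain, for every $q$, a map from $\cH'|_A$ to the constant sheaf with value
${\rm End}(R^q\Psi(j_!\cG_\eta)_z)$.

At the origin this map sends the identity to the identity. On the other hand
it is zero, since all the forms occurring in $\cH'|_A$ are non-zero. Hence
$R^q\Psi(j_!\cG_\eta)_z=0$.
\qed

\section{The local term}

In \S2.1 we construct a complex on a dilatation over $Y$. In \S2.2 we use it
to localize the difference between the characteristic class and the Chern
class. In \S2.3 we study the resulting local term under specialization.

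\subsection{A complex on the dilatation}

Let $\bP^0$ be the complement, in the log blow-up of $X\times X$, of the
proper transforms of $D\times X$ and of $X\times D^+$. It is smooth over the
first factor. The proper transforms of the $X\times D_i$ with $r_i=0$ form a
relative divisor with normal crossings on it.

Let $\bP$ be the dilatation of $Y\times_X\bP^0$ along the diagonal section
with respect to $h^*R$. Thus we adjoin the ideal of the section divided by an
equation of $h^*R$. The scheme $\bP$ is smooth over $Y$ and has a section
$\delta$ with normal bundle $\cE^\vee$. Its fiber $\bP_y$ at a point over
$D^+$ is the vector space $\cE_y^\vee$. Over $Y_U$, the map
$f:\bP\to Y\times X$ identifies $\bP$ with $Y_U\times X^+$. Let $\bP^\times$
be the complement in $\bP$ of the relative divisor above.

Let $\cG$ be a family over $S$. We take the product of all these schemes with
$S$ and keep the same notation. For the open immersions
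\[
Y_U\times U\xrightarrow{\ j_1\ }\bP^\times\xrightarrow{\ j_2\ }\bP,
\]
we put $\cH={\cal H}om(\pro_2^*\cG,\pro_1^*\cG)$ and $\cK=Rj_{2*}j_{1*}\cH$.
Since $\bP^\times$ maps to the dilatation of \S1.1, Proposition \ref{pure}
extends the identity of $\cG$ to a section $e$ of the sheaf $\delta^*\cK$. The
trace of endomorphisms extends to ${\rm Tr}:\delta^*\cK\to\Lambda$, because
$Y$ is normal. We have ${\rm Tr}(e)=\rk\cG$.

\begin{lm}\label{kernel}
Let $Y^\circ$ be the complement of $h^{-1}(Z(\cG))$. Over $Y^\circ\times X$,
the complex $Rf_!\cK$ is the extension by zero of
$h^*\cG\boxtimes Rj_*\cG^\vee$ from $Y_U\times X^+$.
\end{lm}
{\it Proof.}
The assertion over $Y_U$ is clear. Let $(y,x')$ be a geometric point with
$y\in Y^\circ\setminus Y_U$. We show that $R\Gamma_c(f^{-1}(y,x'),\cK)=0$.

Suppose first that $y$ lies over $X^+$. If the fiber is not empty, then
$x'\in X^+$, and $x'$ lies on every $D_i$ containing $h(y)$. Let $I$ be the
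non-empty set of these indices. Near $x'$ the sheaf $\cG$ is tame. Consider
the functions $\pro_2^*t_i/\pro_1^*t_i$ for $i\in I$ and $\pro_2^*t_i$ for the
other components through $x'$. They define a smooth map $u:\bP\to Y\times\bA^m$,
which identifies $f^{-1}(y,x')$ with a coordinate subspace $\bA^I$.

By Abhyankar's lemma, \'etale locally on $Y\times X$, the sheaf $j_{1*}\cH$ is
the pull-back by $u$ of the sheaf on $Y\times\bG^m$ defined by a constructible
sheaf on $Y$ with an action of the tame fundamental group of $\bG^m$. After
extending the coefficients, we filter it so that the graded pieces are external
products of a sheaf on $Y$ with Kummer sheaves of rank one. For a Kummer sheaf
${\cal T}$, trivial or not, and the inclusion $\iota:\bG\to\bA^1$, we have
$R\Gamma_c(\bA^1,R\iota_*{\cal T})=0$. The K\"unneth formula gives the required
vanishing.

Suppose now that $y$ lies over $D^+$. The fiber is empty or equal to $\bP_y$.
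Let $V$ be the Galois torsor trivializing $\cG$. Let $Y_1$ be the normalization
of $Y$ in the pull-back of $V$, and let $y_1$ be a point above $y$. We put
$\bP_1=\bP^\times\times_YY_1$ and let $Q$ be the normalization of $\bP_1$ in
$\pro_2^*V$. We claim that $Q\to\bP_1$ is \'etale over the fiber $\bP_y$ at
$y_1$.

By Proposition \ref{pure}, it is \'etale over a neighborhood of $\delta(y_1)$.
A prime divisor of $\bP_1$ lying over the boundary of $Y_1$ has non-empty
fibers of dimension $\ge d$. If it meets $\bP_y$, it therefore contains
$\delta(y_1)$. Hence $Q\to\bP_1$ is \'etale in codimension one near $\bP_y$.

Choose relative \'etale coordinates along $\bP_y$. The associated Hasse
derivatives act on every \'etale algebra. Since $Q$ is normal, they preserve
$\cO_Q$. In other words, infinitesimal translations of $\bP_1$ lift to $Q$.
They consequently preserve the Fitting ideal of the $\cO_{\bP_1}$-module
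$\Omega^1_{Q/\bP_1}$. The restriction of this ideal to the affine space
$\bP_y$ is non-zero and stable under all Hasse derivatives, so it is the unit
ideal. Thus $Q$ is unramified over $\bP_y$, and it is \'etale there because
$\bP_1$ is normal. This proves the claim.

The pull-back of $\cH$ therefore extends to a smooth sheaf along $\bP_y$. By
Lemma \ref{box}, applied to a point $\xi$ centered at $y$, only non-zero linear
forms occur in its restriction to $\bP_y$. The sheaf $\cK|_{\bP_y}$ is the
fixed part of this restriction under the inertia group of $y_1$, which acts
trivially on $\bP_y$. So it too is a sum of Artin--Schreier sheaves of non-zero
linear forms tensored with constant sheaves. Its cohomology with compact
support vanishes.
\qed

\subsection{Localization}

We regard derived categories as $\infty$-categories, so that the sections of a
complex form a space. This space is discrete if the complex has no cohomology
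sheaves in negative degrees. A section of a complex $K$, together with a path
from it to $0$ outside a closed set $Z$, defines an element of $H^0_Z(K)$.

Let $T\to S$ be a geometric trait or the spectrum of a field, and pull back the
objects of \S2.1 to $T$. Let $Z\subset X_T$ be the inverse image of $Z(\cG)$.
Let $\cP$ be a constructible complex of finite Tor-dimension on $X_T$,
universally locally acyclic over $T$. We suppose given an isomorphism
$\cP\simeq j_!\cG$ outside $Z$.

We use the following facts from \cite{LZ} and \cite[\S3]{HS}. The relative dual
$D\cP$ commutes with base change. For a complex $A$ on $Y_T$, the map
$A\boxtimes_TD\cP\to R{\cal H}om(\pro_2^*\cP,\pro_1^!A)$ is an isomorphism. The
characteristic class $C(\cP)$, a section of $\Lambda(d)[2d]$ on $X_T$, is
defined from this isomorphism as in \cite[\S3.1]{S1}, and it commutes with base
change.

Explicitly, let $\gamma:Y_T\to Y_T\times_TX_T$ be the graph of $h$ and put
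$\cH_\cP=h^*\cP\boxtimes_TD\cP$. Then
$\gamma^!\cH_\cP=R{\cal E}nd(h^*\cP)$, and the identity defines a map
$u:\gamma_*\Lambda\to\cH_\cP$. The section $h^*C(\cP)$ is the composite of
$\gamma^*u$ with the evaluation
${\rm ev}:\gamma^*\cH_\cP\to\Lambda(d)[2d]$.

We now restrict to $Y_T^\circ$. By Lemma \ref{kernel} and adjunction, there is
a map
\[
\beta:Rf_!\cK(d)[2d]\longrightarrow\cH_\cP
\]
which is the identity over $Y_U\times X^+$. The product of $e$ with the cycle
class of the section $\delta$ is a map $\delta_*\Lambda\to\cK(d)[2d]$. Applying
$Rf_!$, we obtain $u':\gamma_*\Lambda\to Rf_!\cK(d)[2d]$. We make two
comparisons.

(a) The maps $u$ and $\beta u'$ are sections of
$\gamma^!\cH_\cP=Rj_*{\cal E}nd(h^*\cG)$. Both restrict to the identity over
$Y_U$. Hence there is a unique path between them.

(b) The complex $\gamma^*Rf_!\cK$ is the sheaf $j_!{\cal E}nd(h^*\cG)$. It maps
to $\Lambda$ by ${\rm ev}\circ\gamma^*\beta$, after removing the twist and the
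shift. It also maps to $\Lambda$ by restriction to $\delta^*\cK$ followed by
${\rm Tr}$. These maps of sheaves agree over $Y_U$. Hence there is a unique
path between them.

The composite of $\gamma^*u'$ with the second map in (b) is ${\rm Tr}(e)$ times
the self-intersection of $\delta$. So (a) and (b) give a path on $Y_T^\circ$
from $h^*C(\cP)$ to $\rk\cG\cdot c_d(\cE^\vee)$. We apply the trace
$h_*\Lambda\to\Lambda$ and obtain a class
\begin{equation}\label{loc}
c_Z(\cP)\in H^{2d}_Z(X_T,\Lambda(d))
\quad\text{lifting}\quad
N\cdot C(\cP)-\rk\cG\cdot h_*c_d(\cE^\vee).
\end{equation}

All the maps used are natural, and the paths in (a) and (b) are unique. Thus
$c_Z(\cP)$ commutes with base change on $T$, with \'etale localization on $X$
and with reduction of the coefficients. On a geometric fiber of the family, the
pull-back of $\cK$ maps to the complex $\cK$ constructed directly on that fiber,
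compatibly with $e$ and ${\rm Tr}$. The two complexes therefore give the same
class.

If $T$ is the spectrum of an algebraically closed field and $x$ is an isolated
point of $Z$, we write $m_x(\cP)\in\Lambda=H^{2d}_x(X_T,\Lambda(d))$ for the
component of $c_Z(\cP)$ at $x$. If $x$ is not degenerate, we may add it to $Z$,
and we get $m_x(j_!\cG)=0$.

\begin{lm}\label{formal}
Let $T$ be the spectrum of an algebraically closed field and let $x$ be an
isolated point of $Z$.

1. We have $m_x(\cP)=m_x(j_!\cG)+N\cdot\chi(\cP_x)$.

2. For an exact sequence $0\to\cG_1\to\cG\to\cG_2\to0$ of smooth
$\Lambda$-sheaves, we have $m_x(j_!\cG)=m_x(j_!\cG_1)+m_x(j_!\cG_2)$.
\end{lm}
{\it Proof.}
1. We may assume that $Z=\{x\}$. Extend $\cP$ and $j_!\cG$ by zero to a
compactification $\overline X$ of $X$. Their isomorphism outside $x$ gives a
path between their characteristic classes on $\overline X\setminus\{x\}$. This
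defines an element $c\in H^0_x(\overline X,K_{\overline X})=\Lambda$, where
$K_{\overline X}$ is the dualizing complex. By concatenation of paths,
$m_x(\cP)-m_x(j_!\cG)=Nc$. By the Lefschetz--Verdier formula, $c$ is the
difference of the Euler numbers of the two complexes on $\overline X$. This
difference is $\chi(\cP_x)$.

2. Let $\cH'\subset\cH$ be the subsheaf of homomorphisms preserving $\cG_1$. It
is a successive extension of external products. So the construction applies to
$\cH'$, with $(j\times1)_!R(1\times j)_*\cH'(d)[2d]$ in place of $\cH_{j_!\cG}$.
Indeed, $\gamma^!$ of this complex is the direct image of its restriction to
$Y_U$, by d\'evissage. The section $e$ preserves $\cG_1$, since it comes from an
isomorphism of torsors. The proof of Lemma \ref{kernel} applies to $\cH'$
unchanged.

The inclusion $\cH'\to\cH$ and the projection $\cH'\to\cH_1\oplus\cH_2$ to the
sheaves attached to $\cG_1$ and $\cG_2$ preserve the identities and the traces.
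Hence both sides of the asserted equality are the number obtained from $\cH'$.
\qed

\begin{df}
Let $k$ be algebraically closed, let $\cF$ be a smooth $O$-sheaf with slopes
$\le R$, and let $x$ be an isolated point of $Z(\cF)$. We put
\[
\mu_x(\cF)=\frac{(-1)^{d-1}}N\,
\varprojlim_a m_x(j_!\cF/{\mathfrak m}^a)\in E.
\]
\end{df}

\subsection{Specialization}

\begin{pr}\label{conserve}
Let $T$ be a geometric trait. Let $\cG$ be a smooth $O$-sheaf on $U_T$ such
that each $\cG/{\mathfrak m}^a$ is the pull-back of a family. Let $x$ be an
isolated point of $Z(\cG_0)$.

Then only finitely many points $z\in Z(\cG_\eta)$ specialize to $x$, and they
are isolated. The complex $\Psi(j_!\overline\cG_\eta)_x$ is concentrated in
degree $d$, and we have
\begin{equation}\label{jump}
\mu_x(\cG_0)=\dim R^d\Psi(j_!\overline\cG_\eta)_x+\sum_z\mu_z(\cG_\eta).
\end{equation}
\end{pr}
{\it Proof.}
The degenerate locus $Z\subset X_T$ is quasi-finite over $T$ at $x$. Since $T$
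is henselian, $Z$ has an open and closed part $Z_x$ which is finite over $T$
and meets the special fiber only at $x$. This proves the first assertion.

The sheaf $\overline\cG$ descends to a discrete valuation ring. There
$j_!\overline\cG[d+1]$ is perverse, because $j$ is affine. By Gabber's theorem
\cite[4.6]{Il}, the vanishing cycle complex of $j_!\overline\cG[d]$ is perverse.
By Lemma \ref{acyclic}, $x$ is isolated from the rest of its support. As
$j_!\overline\cG$ has zero stalk at $x$, the second assertion follows.

Fix $a$. Let $\cP$ be the derived direct image of
$j_!\cG_\eta/{\mathfrak m}^a$ under $X_\eta\to X_T$. By
\cite[Theorem 4.1]{HS}, it is constructible of finite Tor-dimension and
universally locally acyclic over $T$. Its special fiber is the nearby cycle
complex. By Lemma \ref{acyclic}, it is isomorphic to $j_!\cG/{\mathfrak m}^a$
outside $Z$. So the class (\ref{loc}) is defined.

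Since $Z_x$ is finite over $T$, we have a trace map
$H^{2d}_{Z_x}(X_T,\Lambda(d))\to H^0(T,\Lambda)=\Lambda$, compatible with base
change. Evaluating it on the two fibers gives
\[
m_x(\cP_0)=\sum_zm_z(j_!\cG_\eta/{\mathfrak m}^a).
\]
By Lemma \ref{formal}.1, the left-hand side is
\[
m_x(j_!\cG_0/{\mathfrak m}^a)
+(-1)^dN\dim R^d\Psi(j_!\overline\cG_\eta)_x.
\]
Passing to the limit over $a$ gives (\ref{jump}).
\qed

\section{The characteristic class}

We prove that $\mu_x\ge0$ in \S3.1 and that $\mu_x\ne0$ in \S3.2. In these two
subsections $k$ is algebraically closed. The main theorem is deduced in \S3.3.

\subsection{Twisting}

\begin{lm}\label{kloost}
For every rational number $\lambda>0$, there is a non-zero smooth $O$-sheaf
$\cM$ on $\bG$ with unipotent monodromy at $0$ and with the single slope
$\lambda$ at $\infty$.
\end{lm}
{\it Proof.}
It suffices to construct an $E$-sheaf. For $\lambda=p^i$, take the rank one
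sheaf on $\bA^1$ defined by the Witt vector $(z,0,\ldots,0)$ of length $i+1$.

Suppose $\cM$ is given for $\lambda$. Pull it back by $z\mapsto z^{-1}$, extend
it by zero to $\bA^1$ and take the Fourier transform. By Laumon's stationary
phase theorem \cite[2.3--2.5]{La2}, the result is smooth on $\bG$ and has the
single slope $\lambda/(1+\lambda)$ at $\infty$. Its vanishing cycles at $0$ are
the local Fourier transform of a unipotent representation, so its monodromy at
$0$ is unipotent.

Iterating $m$ times from $p^i$, and then pulling back by $z\mapsto z^c$ with
$p\nmid c$, we obtain the slope $cp^i/(1+mp^i)$. Every $\lambda$ is of this
form. Indeed, write $\lambda=p^ia/b$ in lowest terms with $i\ge0$ and
$p\nmid a$. If $i=0$, take $m=b-1$ and $c=a$. If $i>0$, choose $m$ such that
$b$ divides $1+mp^i$ and put $c=a(1+mp^i)/b$.
\qed

\begin{pr}\label{nonneg}
Let $\cF$ be a smooth $O$-sheaf with slopes $\le R$ and let $x$ be an isolated
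point of $Z(\cF)$. Then $\mu_x(\cF)$ is a rational number $\ge0$. It is
independent of $Y$. It depends only on $R$ and on the class of $\overline\cF$
in the Grothendieck group of smooth sheaves on the strict localization of $X$
at $x$ with $D$ removed.
\end{pr}
{\it Proof.}
We argue by induction on the number of components of $D^+$ through $x$, over
all algebraically closed fields at once. We shrink $X$ so that it has \'etale
coordinates $t_1,\ldots,t_d$ vanishing at $x$, with $D$ defined by
$t_1\cdots t_m$.

Write $R=\lambda\sum n_iD_i$ with coprime integers $n_i\ge0$. We may assume
that $p\nmid n_1$. Take $\cM$ of slope $\lambda$ as in Lemma \ref{kloost}. For
a polynomial $b$ of degree $\le1$ in the $t_i$, put
$g_b=b/\prod t_i^{n_i}$, and consider $\cF\otimes g_b^*\cM$ on the open set
where $b\ne0$. It has slopes $\le R$ by \cite[Lemma 2.3.4]{S1}.

We claim that, for $b$ in a dense open subset of the space of such polynomials,
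this sheaf has no degenerate point on $D_1$. By Lemma \ref{box} applied to
$\cM$ at $\infty$, the linear forms occurring in $g_b^*\cM$ at a point
$z\in D^+$ are of the form
\begin{equation}\label{form}
c\cdot b(z)^\lambda\Bigl(d\log b-\sum_in_i\,d\log t_i\Bigr)(z).
\end{equation}
Here $c$ runs over a finite subset of $k^\times$ independent of $b$ and $z$,
and $\cO(h^*R)$ is trivialized locally.

Let $z$ lie on a stratum $D_I\subset D_1$ of dimension $e$. The residue of
(\ref{form}) along $D_1$ is $-cn_1b(z)^\lambda$. So (\ref{form}) determines
$b(z)$ up to finitely many choices, and then it determines the differential of
$b|_{D_I}$ at $z$. The fiber of $S_\cF$ at $z$ is finite. Hence the set of $b$
for which $z$ is degenerate has codimension $\ge e+1$. Letting $z$ vary in each
stratum proves the claim.

Choose $b$ in this open set with $b(x)\ne0$, and shrink $X$ so that $b$ is
invertible. Let $T$ be the geometric trait defined by $k[[s]]$, and consider
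$\cF\otimes g_{sb}^*\cM$ on $U_\eta$. Modulo ${\mathfrak m}^a$, the monodromy of
$\cM$ at $0$ is killed by extracting an $\ell$-power root of $s$. So this sheaf
extends to a smooth $O$-sheaf $\cG$ on $U_T$, each reduction of which comes
from a family over an affine line.

The special fiber $\cG_0$ is the tensor product of $\cF$ with a successive
extension of constant sheaves. By Lemma \ref{formal}.2 and Proposition
\ref{conserve}, we obtain
\begin{equation}\label{recursion}
\rk\cM\cdot\mu_x(\cF)
=\dim R^d\Psi(j_!\overline\cG_\eta)_x+\sum_z\mu_z(\cG_\eta).
\end{equation}
The polynomial $sb$ lies in the open set of the claim, since $s$ is
transcendental. So no point $z$ in the sum lies on $D_1$. Each therefore lies
on fewer components of $D^+$ than $x$ does. If $x$ lies on only one, the sum is
empty.

The dimension in (\ref{recursion}) is, up to sign, the Euler number of the
stalk of the nearby cycles. It depends only on the class of $\overline\cF$ near
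$x$. The same is true of the choice of $b$ and of the points $z$. All the
assertions follow by induction.
\qed

\subsection{Fourier inversion}

We use two general facts on local acyclicity. Over a noetherian base, a
constructible complex with no vanishing cycles over any trait is universally
locally acyclic. This follows from Orgogozo's theorem \cite{Or} that nearby
cycles commute with base change after a modification of the base. Secondly, if
$A$ is universally locally acyclic for a morphism $q$ of schemes over a trait,
then $\Psi(A\otimes q^*A')=A\otimes q^*\Psi(A')$ for a constructible complex
$A'$ on the generic fiber of the target
\cite[Th.\ finitude, Appendice 2.10]{SGA}.

\begin{pr}\label{positive}
In the situation of Proposition \ref{nonneg}, we have $\mu_x(\cF)>0$.
\end{pr}
{\it Proof.}
Suppose that $\mu_x(\cF)=0$. Take coordinates at $x$ as above. Choose a point
$\xi$ as in \S1.2, centered at $x$ and rational over a finite extension of
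$k((\tau))$, and put $r=v_\xi(R)$. By Lemma \ref{box}, $\overline\cF$ has a
non-zero constant quotient on $B(\xi,r)$. The connected components of a finite
\'etale covering of a closed polydisc extend to a slightly larger polydisc.
Hence $\overline\cF$ has such a quotient on $B(\xi,r-\epsilon)$ for some
$0<\epsilon<r$.

Let $n$ be a large power of $\ell$, to be specified below. Let
$\rho:X_1\to X$ be the Kummer covering with coordinates $z_i=t_i^{1/n}$ for
$i\le m$ and $z_i=t_i$ for $i>m$. Let $x_1$ be the point above $x$ and $\xi_1$
a point above $\xi$. We put
\[
g_0=\prod_{i\le m}z_i^{-\lfloor nr_i\rfloor},\qquad
g_i=z_ig_0\quad(1\le i\le d),\qquad g=(g_0,\ldots,g_d).
\]
On $U\times W$, where $W=\bA^{d+1}$, consider
$\cG=\cF\otimes\rho_*\cL(\langle w,g\rangle)$. Its reductions are families over
$W$. Its fiber at $w=0$ is a direct sum of twists of $\cF$ by characters of
$\ell$-power order. These characters are trivial modulo ${\mathfrak m}$. So
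$\mu_x(\cG_0)=0$ by Proposition \ref{nonneg}.

We first show that $j_!\overline\cG$ is universally locally acyclic over $W$ at
$(x,0)$. Over the strict localization $W_{(0)}$, let $Z_x$ be the part of
$Z(\cG)$ which contains $(x,0)$ and is finite over $W_{(0)}$. Every point of
$W_{(0)}$ is joined to the closed point by a trait. Since all terms of
(\ref{jump}) are $\ge0$, the local term vanishes at every geometric point of
$Z_x$. Apply (\ref{jump}) again, to an arbitrary trait in $W_{(0)}$. It shows
that there are no vanishing cycles at the points of $Z_x$. Outside $Z(\cG)$
there are none by Lemma \ref{acyclic}. This proves the local acyclicity.

Choose $s$ algebraic over $k((\tau))$, with $v(s)>0$ small. On
$X_1\times\bA^{d+1}$ over a finite extension of $k((\tau))$, put
\[
A=j_!\bigl(\rho^*\overline\cF\otimes
\cL(s\langle w,g-g(\xi_1)\rangle)\bigr).
\]
This is the tensor product of $j_!(\rho^*\overline\cF\otimes\cL(\langle
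sw,g\rangle))$ with a sheaf pulled back from $\bA^{d+1}$. The map $w\mapsto sw$
sends the special fiber of $\bA^{d+1}$ to $0$. So the first factor is
universally locally acyclic along $\{x_1\}\times\bA^{d+1}$, and its stalks there
are zero. Hence $\Psi(A)$ vanishes on $\{x_1\}\times\bA^{d+1}$.

Let ${\mathbf T}\subset X_{1,C}^{\rm an}$ be the open polydisc of points
specializing to $x_1$, and let ${\mathbf W}$ be the closed unit polydisc of
dimension $d+1$. By Berkovich's comparison theorem \cite[Corollary 3.5]{B2},
the cohomology of the nearby cycles on a subscheme is the cohomology of its
tube. Thus
\begin{equation}\label{zero}
R\Gamma({\mathbf T}\times{\mathbf W},A)=0.
\end{equation}

We compute the same group by projecting to ${\mathbf T}$. The projection is
compact, so its direct image commutes with base change \cite[5.3, 7.7]{B1}. The
cohomology of $\cL(\langle w,a\rangle)$ on ${\mathbf W}$ is $O/{\mathfrak m}$ in
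degree $0$ if $v(a_i)>0$ for all $i$. Otherwise it vanishes. Indeed,
translation on ${\mathbf W}$ shows that its tensor product with
$\cL(\langle w,a\rangle)$ is constant, while $\cL(\langle w,a\rangle)$ is not.
Therefore the direct image of $A$ is the extension by zero of
$\rho^*\overline\cF$ from the open set
\[
\Omega=\{z\in{\mathbf T}\cap\rho^{-1}(U)^{\rm an}\mid
v(g_i(z)-g_i(\xi_1))>-v(s)\text{ for }0\le i\le d\}.
\]

Put $r'=-v(g_0(\xi_1))-v(s)$. On $\Omega$, the condition for $i=0$ gives
$v(g_0/g_0(\xi_1)-1)>r'$. The other conditions then give
$v(z_i-z_i(\xi_1))>r'$. As $n\to\infty$ and $v(s)\to0$, the number $r'$ tends
to $r$, and $v(z_i(\xi_1))$ tends to $0$ for $i\le m$. We may therefore choose
$n$ and $s$ so that $\rho(\Omega)\subset B(\xi,r-\epsilon)$.

Then $\Omega$ is relatively compact in ${\mathbf T}$, and (\ref{zero}) says
that $R\Gamma_c(\Omega,\rho^*\overline\cF)=0$. But $\Omega$ is a non-empty open
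subset of a polydisc, and $\rho^*\overline\cF$ has a non-zero constant quotient
on it. So $H^{2d}_c(\Omega,\rho^*\overline\cF)\ne0$ by the trace map
\cite[7.2]{B1}. This is a contradiction.
\qed

\subsection{The formula}

We return to a perfect field $k$. For a smooth $E$-sheaf $\cF$ and an isolated
point $x$ of $Z(\cF)$, we define $\mu_x(\cF)$ using a lattice and a geometric
point above $x$. By Proposition \ref{nonneg}, the choices do not matter. We
regard $C(j_!\cF)$ as an element of
$E\otimes\varprojlim_aH^{2d}(X,O/{\mathfrak m}^a(d))$.

\begin{thm}\label{main}
Let $X$ be smooth of dimension $d$ over $k$, let $D$ be a divisor with simple
normal crossings, and let $R\ge0$ be a rational divisor supported on $D$. Let
$\cF$ be a smooth $E$-sheaf on $U=X\setminus D$ with slopes $\le R$. Assume
that the degenerate locus $Z(\cF)$ is finite. Then we have
\[
(-1)^dC(j_!\cF)=\rk\cF\cdot c_d(\Omega^1_X(\log D)(R))
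-\sum_{x\in Z(\cF)}\mu_x(\cF)\,[x].
\]
Each $\mu_x(\cF)$ is a strictly positive rational number. It depends only on
$R$ and on the restriction of $\cF$ to the strict localization at $x$, and it
is computed by the finite recursion {\rm(\ref{recursion})}.
\end{thm}
{\it Proof.}
We apply (\ref{loc}) with $T={\rm Spec}\,k$ to the reductions of a lattice in
$\cF$. By purity, $H^{2d}_Z(X,\Lambda(d))$ is free on the classes $[x]$, and
the coefficients can be computed over $\bar k$. We also have
$h_*c_d(\cE^\vee)=(-1)^dN\cdot c_d(\Omega^1_X(\log D)(R))$. Passing to the
limit and dividing by $(-1)^dN$ gives the formula. The assertions on
$\mu_x(\cF)$ are Propositions \ref{nonneg} and \ref{positive}.
\qed

\medskip
The degree of the characteristic class on a proper variety is the Euler number.
So we obtain the following converse to \cite[Corollary 3.2.4]{S1}.

\begin{cor}\label{euler}
If moreover $X$ is proper, we have
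\[
(-1)^d\chi_c(U_{\bar k},\cF)\le
\rk\cF\cdot\deg c_d(\Omega^1_X(\log D)(R)).
\]
Equality holds if and only if $\cF$ satisfies {\rm(R)} and {\rm(C)}.
\end{cor}

The finiteness assumption cannot be relaxed.

\begin{eg}\label{sharp}\rm
Let $U=\bA^d\subset X={\mathbf P}^d$ and $R=rD$. Since
$\Omega^1_X(\log D)\simeq\cO(-1)^d$, the Chern number is $(r-1)^d$.

1. Let $d=2$ and $\cF=\cL(x_1^r+x_2^m)$, with $1\le m<r$ prime to $p$. The only
degenerate point is the point $x$ at infinity on the line $x_1=0$. The
K\"unneth formula gives $\chi_c=(r-1)(m-1)$. Hence $\mu_x=(r-1)(r-m)$.

2. Let $d=3$, and let $\cF$ be the pull-back by $x_1$ of a smooth sheaf on
$\bA^1$ with the single slope $r>1$ at infinity. The degenerate locus is the
line $x_1=0$ in $D$. By the Grothendieck--Ogg--Shafarevich formula,
$(-1)^3\chi_c=(r-1)\rk\cF$.

For the rank one sheaf with $r=2$ defined by $z^2$, or by the Witt vector
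$(z,0)$ if $p=2$, equality holds in Corollary \ref{euler} although (C) fails.
For the Fourier transform of $\cL(z^n)$, with $n\ge3$ prime to $p$, we have
$r=n/(n-1)<2$ and the inequality is reversed.
\end{eg}

With no assumption on the degenerate locus, an inequality survives for the
middle Betti number. The specialization argument is that of Katz \cite{Kz}.
Bounds for the Betti numbers in terms of the rank and the ramification are
studied in \cite{HT}.

\begin{cor}\label{betti}
Assume that $X$ is projective and that $R$ is a very ample integral divisor
with support $D$. For every smooth $E$-sheaf $\cF$ on $U$ with slopes $\le R$,
we have
\[
\dim H^d_c(U_{\bar k},\cF)\le
\rk\cF\cdot\deg c_d(\Omega^1_X(\log D)(R)).
\]
\end{cor}
{\it Proof.}
We may assume that $k=\bar k$. Put $W=\Gamma(X,\cO(R))$, a space of functions
on $U$. The linear forms occurring in $\cF\otimes\cL(g)$, for $g\in W$, are
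those of $\cF$ translated by $\pm dg$. At a point of a stratum of $D$ of
dimension $e$, the map $g\mapsto dg$ to the fiber of $\Omega^1_X(\log D)(R)$
has rank $\ge e$, because $R$ is very ample. Hence $Z(\cF\otimes\cL(g))$ is
finite for general $g$, and Corollary \ref{euler} applies to this twist.

The map $U\to W^\vee$ is a closed immersion. Let $A$ be the Fourier transform
of the direct image of $\cF[d]$. It is a perverse sheaf on $W$, and its stalk at
$g$ is $R\Gamma_c(U,\cF\otimes\cL(g))[d+\dim W]$. For general $g$, this
cohomology is therefore concentrated in $H^d_c$, and its dimension is bounded by
the right-hand side.

The lowest cohomology sheaf ${\cal H}^{-\dim W}(A)$ of a perverse sheaf has no
non-zero section with nowhere dense support. So its stalk $H^d_c(U,\cF)$ at $0$
injects into its generic stalk.
\qed

\end{document}
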